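\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\hA}{\widehat{\mathcal{A}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\fl}{\text{\rm\pounds}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dep}{dep}

\title[A short proof of the $\boldsymbol{p}$-adic duality]
{A short proof of the $\boldsymbol{p}$-adic duality for finite star-multiple polylogarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11M32.}
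\keywords{Finite multiple polylogarithms, Hoffman's duality.}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Seki's $\bp$-adic duality theorem for
multi-variable finite star-multiple polylogarithms. For each odd prime, the series
in the theorem is a polynomial whose derivative in the last variable is a divided
difference of the corresponding polynomial of weight one less. This reduces the
duality to the binomial theorem.
\end{abstract}

\maketitle

\section{Introduction}

Subsection \ref{subsec:FMZV} recalls the duality for finite multiple zeta-star
values (FMZSVs). Subsection \ref{subsec:FSMP} turns to finite star-multiple
polylogarithms (FSMPs) and compares our argument with earlier ones. The statement
we prove is Theorem \ref{thm:main}, which is the main result of Seki \cite{Se}.
It contains Theorems \ref{thm:zeta} and \ref{thm:one}.

\subsection{Duality for FMZSVs}\label{subsec:FMZV}

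Let $\bk=(k_1,\dots,k_m)$ be a tuple of positive integers. As $p$ runs over the
primes, the sums
\[
\sum_{p>n_1\geq\cdots\geq n_m\geq1}\frac{1}{n_1^{k_1}\cdots n_m^{k_m}}
\]
define an element $\zeta^\star_{\A}(\bk)$ of
$\A=(\prod_p\Z/p\Z)/(\bigoplus_p\Z/p\Z)$, the ring used by Kaneko and Zagier.
Taken modulo all powers of $p$, they define an element $\zeta^\star_{\hA}(\bk)$ of
Rosen's ring $\hA$ \cite{Ro}. Hoffman \cite[Theorem 4.6]{Ho} showed that
$\zeta^\star_{\A}(\bk)=-\zeta^\star_{\A}(\bk^\vee)$, and Seki lifted this relation
to $\hA$ as follows. The notation is explained in Section \ref{sec:notation}.

\begin{theorem}[{Seki \cite[Theorem 1.3]{Se}}]\label{thm:zeta}
Every index $\bk$ satisfies, in $\hA$,
\[
\sum_{i=0}^\infty\zeta^\star_{\hA}(\{1\}^i,\bk)\bp^i
=-\sum_{i=0}^\infty\zeta^\star_{\hA}(\{1\}^i,\bk^\vee)\bp^i.
\]
\end{theorem}

Takeyama and Tasaka \cite{TT} reproved this theorem by means of multiple harmonic
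$q$-sums. Liftings of the non-star form of Hoffman's duality are due to Rosen
\cite[Theorem 4.5]{Ro} and to Maesaka, Seki and Watanabe \cite[Section 5]{MSW}.

\subsection{Duality for FSMPs}\label{subsec:FSMP}

Sakugawa and Seki \cite{SS} extended Hoffman's duality to functional equations for
FSMPs modulo $p$ and $p^2$. Seki then obtained these equations modulo all powers
of $p$. In one variable, his result takes the following form.

\begin{theorem}[{Seki \cite[Theorem 1.5]{Se}}]\label{thm:one}
For every index $\bk$, the element
\[
\sum_{i=0}^\infty\Bigl(\widetilde{\fl}^\star_{\hA,(\{1\}^i,\bk)}(t)
-\frac12\zeta^\star_{\hA}(\{1\}^i,\bk)\Bigr)\bp^i
\]
of $\hA_{\Z[t]}$ is unchanged when $(\bk,t)$ is replaced by $(\bk^\vee,1-t)$.
\end{theorem}

The original proof of the multi-variable theorem has two stages. The first is the
Sakugawa--Seki identity \cite[Theorem 2.5]{SS}, proved by induction on the weight,
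which converts a nested sum weighted by $(-1)^{n_1}\binom{N}{n_1}$ into an
unweighted one. In the second stage \cite[Section 4]{Se}, this identity is
symmetrized and expanded $p$-adically at $N=p-1$. The expansion contains an
unwanted series, whose indices have an entry $2$. That series is handled with an
auxiliary variable and a second induction, on the power of $\bp$, which runs over
all weights at once.

The first stage has other proofs. The identity follows from a formula of Kawashima
and Tanaka \cite{KT} (see \cite[Remark 2.9]{SS}), and Kawamura
\cite[Section 2.3]{Ka} derived it from iterated integrals. See also \cite{Se2} for
a connector proof of the functional equation of \cite{SS}. To our knowledge, the
existing proofs of the full $\bp$-adic theorem all go through both stages.

Our proof uses neither the Sakugawa--Seki identity nor the second induction. We fix
an odd prime $p$ and work directly with the sum of the series, a polynomial
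$L_w(t_1,\dots,t_w)$. Its derivative in $t_w$ is $(1-t_1)^{p-1}-t_1^{p-1}$ if
$w=1$, and is a divided difference of $L_{w-1}$ if $w\geq2$. Its values at $t_w=0$
and $t_w=1$ add up to zero. These conditions determine the polynomials $L_w$ and
are preserved by the reflection $\bt\mapsto1-\bt$, so each $L_w$ is invariant.

Several ingredients come from earlier work, although all are proved below.
The reduction to the index $\{1\}^w$ in Section \ref{sec:duality} is Seki's.
The product \eqref{eq:c} occurs in the proof of \cite[Lemma 4.1]{Se}, a lemma that
Seki credits to his referee. It is used there to expand a binomial coefficient, and
here to sum the series. Formula \eqref{eq:geom} is a differentiated form of the
formula for the truncated integral operator $J^\star_{t,s}$ of
\cite[Section 2.3]{SS}, on which the induction of Sakugawa and Seki rests.
Yamamoto \cite{Ya} explained the identity behind Hoffman's duality by the
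reflection $t\mapsto1-t$ in an integral. Kawamura \cite[Section 3]{Ka} proved the
counterpart of Seki's theorem for symmetric multiple polylogarithms by summing the
series inside a contour integral and then reflecting. What we add is the
observation that the $p$-adic series itself satisfies a reflection-invariant
recursion with a reflection-invariant initial term.

Section \ref{sec:notation} fixes the notation. Section \ref{sec:duality} states the
duality and reduces it to the index $\{1\}^w$, and Section \ref{sec:proof} proves
that case.

\section{Notation and Definitions}\label{sec:notation}

We write $\{a\}^i$ for $i$ copies of $a$, and we concatenate tuples by commas. If
$\bt=(t_1,\dots,t_m)$, then $1-\bt$ stands for $(1-t_1,\dots,1-t_m)$.

\subsection{Indices}

An \emph{index} is a non-empty tuple $\bk=(k_1,\dots,k_m)$ of positive integers.
Its weight is $\wt(\bk)=k_1+\cdots+k_m$ and its depth is $\dep(\bk)=m$. The rule
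\[
e(\bk):=(\{0\}^{k_1-1},1,\dots,\{0\}^{k_{m-1}-1},1,\{0\}^{k_m-1})
\]
identifies the indices of weight $w$ with the elements of $\{0,1\}^{w-1}$.

\begin{definition}\label{def:dual}
The \emph{Hoffman dual} of $\bk$ is the index $\bk^\vee$ such that
$e(\bk^\vee)=1-e(\bk)$.
\end{definition}

\subsection{The adelic ring}

For a commutative ring $R$, put
\[
\A_{n,R}:=\Bigl(\prod_pR/p^nR\Bigr)\Big/\Bigl(\bigoplus_pR/p^nR\Bigr),
\qquad
\hA_R:=\varprojlim_n\A_{n,R},
\qquad
\hA:=\hA_{\Z},
\]
where $p$ runs over the primes. These rings are $\mathbb{Q}$-algebras. Let
$\bp\in\hA_R$ be the element given by the family $(p)_p$. For $a_i\in\hA_R$, the
sum $\sum_{i\geq0}a_i\bp^i$ is the element that has the same image in $\A_{n,R}$
as $\sum_{i<n}a_i\bp^i$ for every $n$. A ring homomorphism $R\to R'$ induces a
homomorphism $\hA_R\to\hA_{R'}$ that respects such sums. In particular, polynomials
with integer coefficients may be substituted for the variables in any identity in
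$\hA_{\Z[\bt]}$.

\subsection{The finite star-multiple polylogarithms}

Only the star polylogarithms of shuffle type are needed, so we omit the superscript
that marks this type in \cite{Se}.

\begin{definition}
For an index $\bk=(k_1,\dots,k_m)$, indeterminates $\bt=(t_1,\dots,t_m)$ and a
prime $p$, put
\[
\fl^\star_{p-1,\bk}(\bt):=\sum_{p>n_1\geq\cdots\geq n_m\geq1}
\frac{t_1^{n_1-n_2}\cdots t_{m-1}^{n_{m-1}-n_m}t_m^{n_m}}
{n_1^{k_1}\cdots n_m^{k_m}}\in\Z_{(p)}[\bt].
\]
The FSMP $\fl^\star_{\hA,\bk}(\bt)\in\hA_{\Z[\bt]}$ is the element whose image in
$\A_{n,\Z[\bt]}$ is $(\fl^\star_{p-1,\bk}(\bt)\bmod p^n)_p$ for every $n$.
\end{definition}

The quantities in the introduction are
$\widetilde{\fl}^\star_{\hA,\bk}(t):=\fl^\star_{\hA,\bk}(\{1\}^{m-1},t)$ and
$\zeta^\star_{\hA}(\bk):=\fl^\star_{\hA,\bk}(\{1\}^m)$.

\section{The $\bp$-adic duality theorem}\label{sec:duality}

For an index $\bk$ of depth $m$ and $\bt=(t_1,\dots,t_m)$, Seki's series is
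\[
\cL^\star_{\hA,\bk}(\bt):=\sum_{i=0}^\infty
\Bigl(\fl^\star_{\hA,(\{1\}^i,\bk)}(\{1\}^i,\bt)
-\frac12\fl^\star_{\hA,(\{1\}^i,\bk)}(\{1\}^i,t_1,\dots,t_{m-1},1)\Bigr)\bp^i.
\]

\begin{theorem}[{\cite[Theorem 3.2]{Se}}]\label{thm:ones}
For $w\geq1$ and $\bt=(t_1,\dots,t_w)$, the equality
\[
\cL^\star_{\hA,\{1\}^w}(\bt)=\cL^\star_{\hA,\{1\}^w}(1-\bt)
\]
holds in $\hA_{\Z[\bt]}$.
\end{theorem}

The proof is in Section \ref{sec:proof}. As in \cite{Se}, all other indices are
reached by setting variables equal to zero.

\begin{lemma}\label{lem:zero}
If $\bk=(k_1,\dots,k_m)$ has weight $w$, then
\[
\cL^\star_{\hA,\bk}(t_1,\dots,t_m)
=\cL^\star_{\hA,\{1\}^w}(\{0\}^{k_1-1},t_1,\dots,\{0\}^{k_m-1},t_m).
\]
\end{lemma}

\begin{proof}
In a sum defining an FSMP, setting the $j$-th variable equal to $0$, when it is not
the last one, keeps exactly the terms with $n_j=n_{j+1}$. Hence, in each sum on the
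right, the $k_a$ summation variables of the block $(\{0\}^{k_a-1},t_a)$ merge into
one, which has exponent $k_a$ in the denominator. The result is the corresponding
sum on the left.
\end{proof}

Here is the duality in its general form.

\begin{theorem}[{\cite[Theorem 3.4]{Se}}]\label{thm:main}
Let $\bk_1,\dots,\bk_r$ be indices, where $r\geq1$. Put $\bk=(\bk_1,\dots,\bk_r)$,
$\bk'=(\bk_1^\vee,\dots,\bk_r^\vee)$, $l_j=\dep(\bk_j)$ and
$l_j'=\dep(\bk_j^\vee)$. Then, in $\hA_{\Z[t_1,\dots,t_r]}$,
\begin{multline*}
\cL^\star_{\hA,\bk}(\{1\}^{l_1-1},t_1,\dots,\{1\}^{l_r-1},t_r)\\
=\cL^\star_{\hA,\bk'}(\{1\}^{l_1'-1},1-t_1,\dots,\{1\}^{l_r'-1},1-t_r).
\end{multline*}
\end{theorem}

\begin{proof}
Let $w=\wt(\bk)=\wt(\bk')$. By Lemma \ref{lem:zero}, the two sides are the values
of $\cL^\star_{\hA,\{1\}^w}$ at
\[
\mathbf{u}=(e(\bk_1),t_1,\dots,e(\bk_r),t_r)
\quad\text{and}\quad
(e(\bk_1^\vee),1-t_1,\dots,e(\bk_r^\vee),1-t_r).
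\]
The second tuple is $1-\mathbf{u}$ by Definition \ref{def:dual}, so Theorem
\ref{thm:ones} applies.
\end{proof}

Theorem \ref{thm:one} is the case $r=1$. Since
$\widetilde{\fl}^\star_{\hA,\bk}(0)=0$ for every $\bk$, putting $t=1$ in it and
multiplying by $2$ gives Theorem \ref{thm:zeta}.

\section{Proof of Theorem \ref{thm:ones}}\label{sec:proof}

Fix an odd prime $p$. For $\bt=(t_1,\dots,t_w)$, put
\[
L_w(\bt):=\sum_{i=0}^\infty
\Bigl(\fl^\star_{p-1,\{1\}^{i+w}}(\{1\}^i,\bt)
-\frac12\fl^\star_{p-1,\{1\}^{i+w}}(\{1\}^i,t_1,\dots,t_{w-1},1)\Bigr)p^i.
\]
The polynomials in parentheses lie in $\Z_{(p)}[\bt]$ and have degree less than
$p$, so the series converges coefficientwise in $\Z_p[\bt]$. Call the first $i$
summation variables $m_1,\dots,m_i$ and the others $n_1,\dots,n_w$. Summing first
over $i$ and the $m_j$ gives
\begin{equation}\label{eq:L}
L_w(\bt)=\sum_{p>n_1\geq\cdots\geq n_w\geq1}c_{n_1}
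\frac{t_1^{n_1-n_2}\cdots t_{w-1}^{n_{w-1}-n_w}\bigl(t_w^{n_w}-\frac12\bigr)}
{n_1\cdots n_w},
\end{equation}
where $c_n$ is a product of geometric series:
\begin{equation}\label{eq:c}
c_n=\sum_{i=0}^\infty\ \sum_{p>m_1\geq\cdots\geq m_i\geq n}\frac{p^i}{m_1\cdots m_i}
=\prod_{m=n}^{p-1}\frac{m}{m-p}
=(-1)^{n-1}\binom{p-1}{n-1}.
\end{equation}

\begin{lemma}\label{lem:rec}
The polynomials $L_w$ satisfy
\begin{align}
L_w|_{t_w=0}+L_w|_{t_w=1}&=0 &&(w\geq1),\label{eq:boundary}\\
L_1'(t)&=(1-t)^{p-1}-t^{p-1},\label{eq:start}\\
\frac{\partial}{\partial y}L_w(\bs,x,y)
&=\frac{L_{w-1}(\bs,x)-L_{w-1}(\bs,y)}{x-y} &&(w\geq2),\label{eq:step}
\end{align}
where $\bs=(t_1,\dots,t_{w-2})$.
\end{lemma}

\begin{proof}
The factor $t_w^{n_w}-\frac12$ in \eqref{eq:L} equals $-\frac12$ at $t_w=0$ and
$\frac12$ at $t_w=1$, which gives \eqref{eq:boundary}. Next,
$L_1'(t)=\sum_{n=1}^{p-1}\binom{p-1}{n-1}(-t)^{n-1}$, so \eqref{eq:start} is the
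binomial theorem. For \eqref{eq:step}, write $n=n_{w-1}$ and differentiate the
innermost sum of \eqref{eq:L}:
\begin{equation}\label{eq:geom}
\frac{\partial}{\partial y}\sum_{j=1}^{n}\frac{x^{n-j}\bigl(y^j-\frac12\bigr)}{j}
=\sum_{j=1}^{n}x^{n-j}y^{j-1}
=\frac{\bigl(x^n-\frac12\bigr)-\bigl(y^n-\frac12\bigr)}{x-y}.
\end{equation}
Multiplying by
$c_{n_1}t_1^{n_1-n_2}\cdots t_{w-2}^{n_{w-2}-n_{w-1}}/(n_1\cdots n_{w-1})$ and
summing over $p>n_1\geq\cdots\geq n_{w-1}\geq1$ yields \eqref{eq:step}.
\end{proof}

\begin{proposition}\label{prop:p}
For every odd prime $p$ and every $w\geq1$, we have $L_w(\bt)=L_w(1-\bt)$.
\end{proposition}

\begin{proof}
We use induction on $w$. The polynomial $G:=\partial L_w/\partial t_w$ satisfies
$G(1-\bt)=-G(\bt)$. For $w=1$, this is clear from \eqref{eq:start}. For $w\geq2$,
the reflection fixes the numerator in \eqref{eq:step} by the induction hypothesis,
and it changes the sign of the denominator.

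Put $D:=L_w(\bt)-L_w(1-\bt)$. Then $\partial D/\partial t_w=G(\bt)+G(1-\bt)=0$.
As $\Z_p$ is a domain of characteristic zero, $D$ does not involve $t_w$. Hence
$2D=D|_{t_w=0}+D|_{t_w=1}$, and this is zero by \eqref{eq:boundary}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ones}]
By definition, the image of $\cL^\star_{\hA,\{1\}^w}(\bt)$ in $\A_{n,\Z[\bt]}$ is
represented by the family whose component at each odd prime $p$ is
$L_w(\bt)\bmod p^n$. By Proposition \ref{prop:p}, this image is invariant under
$\bt\mapsto1-\bt$ for every $n$.
\end{proof}

\begin{remark}
Equations \eqref{eq:boundary} and \eqref{eq:start} give
\[
L_1(t)=\frac{1-t^p-(1-t)^p}{p}.
\]
This is the familiar lift of Kontsevich's finite logarithm $\sum_{0<n<p}t^n/n$
\cite{Ko}. Thus the whole $\bp$-adic duality is inherited, through
\eqref{eq:step}, from the evident symmetry of this one polynomial. By contrast,
the weight that the Sakugawa--Seki identity supplies in \cite{Se} is
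$(-1)^n\binom{p-1}{n}=(1-p/n)c_n$. The extra factor $1-p/n$ produces the indices
with an entry $2$, and it is the reason a second induction is needed there.
\end{remark}

\end{document}
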